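\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{The}{Theorem}[section]
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Def}[The]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\C}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A geometric pairing theorem for 3-dimensional\\ Seiberg--Witten monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

This paper determines the Seiberg--Witten monopoles on a closed 3-manifold split along a torus, in terms of the monopoles on the two pieces, when the neck between them is long.

Carey, Marcolli and Wang \cite{CMW} showed that the monopoles on a knot complement trace out curves in the torus $\chi$ of flat connections on the boundary. These curves may end at the one point $\Theta\in\chi$ where the Dirac operator has a kernel. They obtained the surgery triangle on generators by intersecting the curves with lines. In their work, as in \cite{Lim,MW}, the second piece is a solid torus. It carries only reducible monopoles, and its line misses $\Theta$.

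Both of these properties fail for an incompressible torus. Gluing two irreducibles is obstructed, because the limit on the neck has a stabilizer. Moreover, both curves may end at $\Theta$, where monopoles decay only like $1/s$, and no small perturbation separates them. The gluing theories of Taubes \cite{T} and D.~Wang \cite{W} avoid these difficulties by changing the equations along the neck. We keep the equations and solve both problems.

Let $V_1,V_2$ be oriented rational homology solid tori, with metrics that are products near a common flat boundary torus $T$. Put
\[
Y(r)=V_1\cup([0,2r]\times T)\cup V_2 .
\]
We perturb the equations by coclosed 1-forms $\mu_i$ supported in $V_i$. \emph{Generic} will mean: for $\mu_2$ in a residual set, and then for $\mu_1$ in a residual set. Let $\M_i$ be the moduli space of finite energy monopoles on $V_i$ with a cylindrical end, and $\M_{Y(r)}$ the moduli space on $Y(r)$. Both are taken over all $\mathrm{Spin}^c$ structures.

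The limit map $\M_i\to\chi$ takes the reducibles to a union $\ell_i$ of parallel circles. It takes the irreducibles with limit other than $\Theta$ to a collection of curves $\Gamma_i$. Let $e_i$ be the number of irreducibles with limit $\Theta$.

\begin{The}\label{main}
For generic perturbations the set $\M_1\times_\chi\M_2$ is finite. For all large $r$ every monopole on $Y(r)$ is non-degenerate, and stretching the neck defines a map
\[
\M_{Y(r)}\longrightarrow \M_1\times_\chi\M_2 .
\]
Its fiber over $(x_1,x_2)$ consists of
\begin{enumerate}
\item[(a)] one point, if $x_1$ or $x_2$ is reducible;
\item[(b)] two points, if both are irreducible and their limit is not $\Theta$;
\item[(c)] one point, if their limit is $\Theta$.
\end{enumerate}
The glued monopole is reducible exactly when both $x_i$ are. Thus the number of irreducible monopoles on $Y(r)$ is
\begin{equation}\label{count}
n=|\Gamma_1\cap\ell_2|+|\ell_1\cap\Gamma_2|+2\,|\Gamma_1\cap\Gamma_2|+e_1e_2 ,
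\end{equation}
where intersections are counted as pairs of monopoles.
\end{The}

The monopoles in (c) have an explicit shape. Let $z$ be a linear complex coordinate on $\chi$ centered at $\Theta$. A monopole $x_i$ with limit $\Theta$ approaches it from a definite direction $\theta_i=\lim\arg z$, and generically $\theta_1\neq\theta_2$. We normalize the spinor $\psi$ as in Section 2.

\begin{The}\label{profile}
For the monopole in Theorem \ref{main}(c), the function $\frac12r^2|\psi|^2$ on $\{r\tau\}\times T$ converges as $r\to\infty$, locally uniformly in $\tau\in(0,2)$, to the elliptic function $P(\tau)$ with
\[
\dot P^2=4(P^3+EP^2-J^2)
\]
and consecutive poles at $0$ and $2$. The constants $E,J$ depend only on $\theta_2-\theta_1$.
\end{The}

Hanselman, Rasmussen and Watson \cite{HRW1} represent the bordered Heegaard Floer invariant of $V_i$ by immersed curves $\widehat{HF}(V_i)$ in a punctured torus. The Lagrangian Floer homology of the two collections of curves is $\widehat{HF}(Y)$. In \cite[\S6]{HRW2} they compare these curves with monopole moduli spaces, chiefly for Seifert manifolds, and leave a general relation open.

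Formula \eqref{count} gives such a relation. Suppose that the $V_i$ are knot complements in homology spheres, with data that are also generic in the sense of \cite[Theorem 1.2]{CMW}. Then $\Gamma_i$ consists of circles and of arcs ending on $\ell_i$ or at $\Theta$. Replace each component by two parallel strands. At an end at $\Theta$, join the strands around $\Theta$. At an end on $\ell_i$, cut $\ell_i$ and join one strand to each side. This gives closed immersed curves $\widehat\Gamma_i\subset\chi\setminus\Theta$.

\begin{The}\label{floer}
If $Y=V_1\cup V_2$ is a rational homology sphere, then $\dim HM_{\rm red}(Y)\le n$ over every field. For knot complements as above, with $\Z/2$ coefficients,
\[
\dim HF\bigl(\widehat{HF}(V_1),\widehat{HF}(V_2)\bigr)\ \le\ |H_1(Y)|+2n\ =\ |\widehat\Gamma_1\cap\widehat\Gamma_2| .
\]
\end{The}

The singular term of \eqref{count} can be large even when Floer homology is as small as possible.

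\begin{Cor}\label{Lspace}
For every $N$ there is an L-space $V_1\cup V_2$ with the following property. For all metrics as above, all small generic perturbations and all large $r$, the manifold $Y(r)$ carries at least $N$ irreducible monopoles.
\end{Cor}

These results concern generators. We do not identify the Floer differential with a count of bigons, and we do not prove that $\widehat\Gamma_i$ is equivalent to $\widehat{HF}(V_i)$.

In Section 2 we reduce the equations on a long cylinder to a center manifold. The method is that of Morgan, Mrowka and Ruberman \cite{MMR}. The center manifold at $\Theta$, its first integrals and its stable cone were found in \cite[\S3.2]{CMW}; see \cite{MMS} for the four-dimensional analogue. In Section 3 we solve the scattering problem for trajectories that pass close to $\Theta$. Section 4 treats transversality, Section 5 proves Theorems \ref{main} and \ref{profile}, and Section 6 gives the applications.

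\section{The equations on a flat cylinder}

\subsection{Reduction to an evolution equation}

The monopole equations are
\[
*F_A=\sigma(\psi,\psi)+\mu,\qquad D_A\psi=0 .
\]
On a cylinder $I\times T$ we have $\mu=0$. Write $\psi=(\alpha,\beta)$, and let $b$ be the $(0,1)$-part of the connection on a slice, measured from $\Theta$. Rescale the two components of $\psi$ by constants of equal modulus. In temporal gauge the equations become \cite[Lemma 3.1]{CMW}
\[
\dot b=\bar\alpha\beta,\qquad
\dot\psi=D_b\psi:=\bigl((\bar\partial+b)^*\beta,\ (\bar\partial+b)\alpha\bigr),
\]
with the constraint that the curvature of $b$ is a fixed multiple of $|\alpha|^2-|\beta|^2$. We give $T$ total measure one.

We use instead the gauge in which each slice is in Coulomb gauge and the $ds$-component $h$ of the connection has mean zero on each slice. Write $b=z+b'$, with $z\in\CC$ the mean of $b$. Then $\chi=\CC/L$ for a lattice $L$, and $\Theta=0$.

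The constraint determines $b'$ from $|\alpha|^2-|\beta|^2$. The exact part of the first equation determines $h$ from $\bar\alpha\beta$. In both cases one applies a translation invariant operator of order $-1$ that kills constants. What remains is
\begin{equation}\label{ode}
\dot z=\int_T\bar\alpha\beta,\qquad \dot\psi=D_z\psi+K(\psi)\psi
\end{equation}
for $x=(z,\psi)$ in $\X=\CC\oplus H^{3/2}(T;\CC^2)$, together with the condition
\[
m(x):=\int_T(|\alpha|^2-|\beta|^2)=0 .
\]
Here $K(\psi)$ is the action of $b'$ and $h$. It is quadratic and vanishes on constant spinors.

Conversely, a solution of \eqref{ode} with $m=0$ is a monopole. Indeed, the Dirac equation makes $F_A-*\sigma(\psi,\psi)$ closed. By the constraint this form is $ds\wedge\eta$, so $\eta$ is closed on each slice. By construction $\eta$ has no exact or harmonic part, so it vanishes.

The right side of \eqref{ode} is $U(1)$-equivariant, and each of its terms preserves $m$. The eigenvalues of $D_z$ are $\pm|z+k|$ for $k\in L$.

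\begin{Lem}\label{decay}
There is a constant $C$ such that every monopole on $I\times T$ satisfies $\|\psi(s)\|_{H^{3/2}}\le C/d$ and $|\dot z(s)|\le C/d^2$ at distance $d\ge1$ from $\partial I$. Here $z(s)$ is taken in a fixed bounded set.
\end{Lem}

\begin{proof}
The Weitzenb\"ock formula gives $d^*d|\psi|^2+c|\psi|^4\le0$ with $c>0$. For large $C'$ the function $C'd^2/(d^2-(t-s)^2)^2$ is a supersolution on $|t-s|<d$, and it is infinite at both ends. The maximum principle gives $|\psi(s)|^2\le C'/d^2$. The claims follow from elliptic estimates and \eqref{ode}.
\end{proof}

In particular, every monopole on a half-infinite cylinder has finite energy and a limit in $\chi$.

\subsection{Long cylinders}

Fix $a\in\chi$, and take $(a,0)$ as the origin of $\X$. Decompose
\[
\X=\C\oplus\HH^-\oplus\HH^+,\qquad \C=\CC\oplus\ker D_a ,
\]
where $\HH^\pm$ are the positive and negative spectral subspaces of $D=D_a$. The projections are $\pi^0,\pi^\pm$. Thus $\C=\CC$ if $a\ne\Theta$, and $\C=\CC^3$ if $a=\Theta$. Let $\lambda$ be the least positive eigenvalue of $D$, and put $\kappa=3\lambda/4$.

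Equation \eqref{ode} reads $\dot x=Dx+N(x)$, where $N$ is a polynomial vanishing to second order at the origin and $N(\C)\subset\C$. Multiply $N$ by a radial cutoff, equal to $1$ for $|x|\le\epsilon$ and to $0$ for $|x|\ge2\epsilon$. The modified equation still preserves $m$, and now $\|dN\|\le\delta$ everywhere, with $\delta=O(\epsilon)$. Let $\varphi_s$ be its flow on $\C$. This flow is trivial if $a\neq\Theta$.

The next lemma solves a boundary value problem of Shilnikov type. In it $u_1\in\HH^-$ and $u_2\in\HH^+$ range over bounded sets.

\begin{Lem}\label{neck}
For small $\epsilon$ the modified equation has the following properties.
\begin{enumerate}
\item[(a)] Solutions on $[0,2r]$ with $\pi^-x(0)=u_1$ and $\pi^+x(2r)=u_2$ correspond bijectively to trajectories $c(s)$ of $\varphi$, by the rule $\pi^0x(r)=c(r)$. They satisfy
\[
|x(s)-c(s)|\le C(|u_1|+|u_2|)\,(e^{-\kappa s}+e^{-\kappa(2r-s)}).
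\]
We write $x(0)=\Psi_1^r(c(0),u_1,u_2)$ and $x(2r)=\Psi_2^r(c(2r),u_1,u_2)$.
\item[(b)] For each $(c,u_1)$ there is a unique solution on $[0,\infty)$ with $\pi^-x(0)=u_1$ and $|x(s)-\varphi_sc|\le C|u_1|e^{-\kappa s}$. All bounded solutions arise in this way. We write $x(0)=\Psi_1(c,u_1)$, and define $\Psi_2(c,u_2)$ similarly on $(-\infty,0]$. The $\Psi_i$ are $C^2$, and are embeddings near the origin.
\item[(c)] $\|\Psi_i^r-\Psi_i\|_{C^1}\le Ce^{-\gamma r}$ for some $\gamma>0$.
\end{enumerate}
All these maps are $U(1)$-equivariant.
\end{Lem}

\begin{proof}
Put $y=x-c$ and $G=N(c+y)-N(c)$. The problem in (a) is equivalent to
\begin{align*}
\pi^-y(s)&=e^{sD}u_1+\int_0^se^{(s-t)D}\pi^-G\,dt,\\
\pi^+y(s)&=e^{(s-2r)D}u_2-\int_s^{2r}e^{(s-t)D}\pi^+G\,dt,\qquad
\pi^0y(s)=\int_r^s\pi^0G\,dt .
\end{align*}
Use the norm $\sup|y(s)|/(e^{-\kappa s}+e^{-\kappa(2r-s)})$. The three integral operators are bounded independently of $r$, and $G$ is $\delta$-Lipschitz in $y$. The contraction principle gives (a). The same equations with $r=\infty$ and $u_2=0$ give the solution $y_\infty$ in (b).

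On $[0,r]$ the difference $v=y-y_\infty$ satisfies
\[
|\dot v-Dv|\le\delta|v|,\qquad \pi^-v(0)=0,\qquad |v(r)|\le Ce^{-\kappa r}.
\]
Integrate $\pi^-v$ from $0$ and the other components from $r$, using the weight $e^{\kappa(r-s)/2}$. This gives
\begin{equation}\label{diff}
\sup_{[0,r]}|y-y_\infty|\le Ce^{-\kappa r/2}.
\end{equation}

Now differentiate the integral equations for $x$ with respect to $(c(r),u_1,u_2)$. Let $\nu$ be a sufficiently large fixed multiple of $\delta$. Estimating the $j$-th derivative with the weight $e^{j\nu|s-r|}$ bounds it by $Ce^{j\nu r}$, for $j\le3$. The derivatives of $\varphi_r$ obey the same bounds. Hence $\|\Psi_1^r\|_{C^3}\le Ce^{6\nu r}$ on bounded sets.

For small $\delta$, interpolation between this bound and \eqref{diff} shows that $\Psi_1^{r'}-\Psi_1^r$ is exponentially small in $C^2$ for $r\le r'\le r+1$. So $\Psi_1$ is $C^2$ and (c) holds. Its derivative at the origin is the inclusion, because $dN(0)=0$. Finally, given a bounded solution on $[0,\infty)$, apply (a) on $[0,2r]$ and let $r\to\infty$ along a sequence for which $c(0)$ converges. This shows that it is one of the solutions in (b). The arguments for $\Psi_2$ are the same.
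\end{proof}

\subsection{The obstruction away from $\Theta$}

Call $a\ne\Theta$ \emph{simple} if it has a unique nearest point in $L$. For $c$ near such a point, the least positive eigenvalue $\lambda(c)$ of $D_c$ is simple. Choose $L^2$-unit eigenvectors $f_\pm(c)$ for $\pm\lambda(c)$, with $f_+=\operatorname{diag}(1,-1)f_-$. For the half-infinite solutions of Lemma \ref{neck} define
\begin{align*}
A_1(c,u_1)&=\lim_{s\to\infty}e^{\lambda(c)s}\langle\psi(s),f_-\rangle,\\
A_2(c,u_2)&=\lim_{s\to-\infty}e^{-\lambda(c)s}\langle\psi(s),f_+\rangle .
\end{align*}

\begin{Lem}\label{obstruction}
Near the origin the $A_i$ are smooth, and the maps $(c,u_i)\mapsto(c,A_i)$ are submersions. For the solution $x$ of Lemma \ref{neck}(a),
\[
e^{2\lambda(c)r}m(x)\longrightarrow 2\Re(\bar A_1A_2)
\]
in $C^1$, as a function of $(c,u_1,u_2)$ near the origin.
\end{Lem}

\begin{proof}
Here $c$ is constant and $N$ vanishes on $\C$. So the fixed point problems for $y$ and $y_\infty$ are smooth in the weighted spaces, and each derivative of their solutions is bounded uniformly in $r$. Near the origin the cutoff plays no role, and $\dot\psi=D_c\psi+Z$ with $Z=O(|y|^2)$. Therefore
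\[
A_1=\langle\psi_\infty(0),f_-\rangle+\int_0^\infty e^{\lambda(c)s}\langle Z_\infty,f_-\rangle\,ds .
\]
Since $\lambda(c)<2\kappa$, this is smooth. Its derivative at the origin is $\langle u_1,f_-\rangle$, which gives the submersion property.

Variation of constants gives $\psi_\infty(r)=e^{-\lambda(c)r}(A_1f_-+O(e^{-\gamma r}))$ for some $\gamma>0$. By \eqref{diff}, on $[0,r]$ we have
\[
|Z-Z_\infty|\le Ce^{-\kappa s}\min(e^{-\kappa s},e^{-\kappa r/2}).
\]
The integral of $e^{\lambda(c)s}$ times this bound is exponentially small in $r$. Hence the same expansion holds for the part of $\psi(r)$ in the negative spectral subspace of $D_c$. Treating the positive part from the other end gives
\[
\psi(r)=e^{-\lambda(c)r}\bigl(A_1f_-+A_2f_++O(e^{-\gamma r})\bigr).
\]

Since $m$ is constant along $x$, the function $m(x)-2e^{-2\lambda(c)r}\Re(\bar A_1A_2)$ is $O(e^{-(2\lambda(c)+\gamma)r})$. Its derivatives of each order are bounded uniformly in $r$. Restrict $c$ so that $|\lambda(c)-\lambda|<\gamma/8$. Interpolation with a sufficiently high derivative then bounds its $C^1$ norm by $Ce^{-(2\lambda+\gamma/2)r}$, and the lemma follows.
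\end{proof}

\section{Scattering at the singular point}

At $a=\Theta$ the space $\C$ consists of constants, and \eqref{ode} becomes
\begin{equation}\label{center}
\dot z=\bar\alpha\beta,\qquad \dot\alpha=\bar z\beta,\qquad \dot\beta=z\alpha .
\end{equation}
In this section we study \eqref{center} on all of $\CC^3$, without a cutoff. Put
\[
w=\bar\alpha\beta,\qquad P=\tfrac12(|\alpha|^2+|\beta|^2),\qquad E=|z|^2-P,\qquad J=\Im(\bar zw).
\]
Direct computation shows that $q=(E,J,m)$ is conserved, and that
\begin{gather*}
\dot P=2\Re(\bar zw),\qquad \dot w=2Pz,\qquad \ddot P=2|w|^2+4P|z|^2,\\
\dot P^2=4Q(P),\qquad Q(P):=(E+P)(P^2-m^2/4)-J^2,\\
\frac d{ds}\arg z=\frac J{E+P},\qquad
\frac d{ds}\arg\alpha=\frac J{|\alpha|^2},\qquad
\frac d{ds}\arg w=-\frac{2PJ}{|w|^2}.
\end{gather*}
The system is invariant under $c(s)\mapsto rc(rs)$, which sends $q$ to $(r^2E,r^3J,r^2m)$. It is also invariant under a common phase on $(\alpha,\beta)$, and under a common phase on $(z,\beta)$.

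The non-constant trajectories that converge to $0$ as $s\to\infty$ fill the cone $S_1=\{q=0,\ \dot P<0\}$. On them $z=e^{i\theta}/(s-s_0)$. Those that converge to $0$ as $s\to-\infty$ fill $S_2=\{q=0,\ \dot P>0\}$.

Start at a point close to a given point of $S_1$ and flow backwards. Then $P$ becomes infinite after a finite time $t$, while $\arg z$ and $\arg\alpha$ tend to limits $\theta$ and $\vartheta$. These three quantities are given by convergent integrals in $P$. Since $(q,P,\arg z,\arg\alpha)$ are coordinates near $S_1$, so are $(q,t,\theta,\vartheta)$. Flowing forwards gives coordinates with the same names near $S_2$.

Consider a trajectory that comes in from $P=\infty$ and returns there. The minimum $P_*$ of $P$ is the largest root of $Q$, and the trajectory exists for the time
\[
\mathcal T(q)=\int_{P_*}^\infty\frac{dP}{\sqrt{Q(P)}} .
\]
Let $\Delta(q)$ and $\Omega(q)$ in $\R/2\pi\Z$ be the total changes of $\theta$ and $\vartheta$. By symmetry they depend only on $q$, and they are scale invariant. Put
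\[
\mathcal O=\R^2\setminus\{(E,0):E\ge0\}.
\]

\begin{Pro}\label{scatter}
The functions $\mathcal T,\Delta,\Omega$ are defined and smooth near $\mathcal O\times\{0\}$. For $m=0$ the map
\[
(\mathcal T,\Delta):\mathcal O\longrightarrow(0,\infty)\times(0,2\pi)
\]
is a diffeomorphism.
\end{Pro}

\begin{proof}
For $(E,J)\in\mathcal O$ the polynomial $P^3+EP^2-J^2$ has exactly one positive root $P_*$, and this root is simple. So the trajectory turns at $P_*$, and $\alpha$ and $w$ do not vanish along it. The same holds for nearby $q$. Since $J$ is constant and $|zw|\to\infty$, the difference $\arg w-\arg z$ tends to $\pi$ at the incoming end and to $0$ at the outgoing end. Thus $\mathcal T,\Delta,\Omega$ are given by integrals that depend smoothly on $q$.

The formulas $E=P_*(k^2-1)$ and $J=kP_*^{3/2}$ define a diffeomorphism $(P_*,k)\mapsto(E,J)$ from $(0,\infty)\times\R$ to $\mathcal O$. Substituting $P=P_*y$ gives
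\begin{align*}
\mathcal T&=P_*^{-1/2}\int_1^\infty\frac{dy}{\sqrt{y^2(y-1)+k^2(y^2-1)}},\\
\Delta&=\pi-2\int_1^\infty\frac{k\,dy}{y\sqrt{y^2(y-1)+k^2(y^2-1)}} .
\end{align*}
The second integrand has positive derivative in $k$. As $k\to\pm\infty$ its integral tends to $\pm\int_1^\infty dy/(y\sqrt{y^2-1})=\pm\pi/2$. Hence $k\mapsto\Delta$ is a diffeomorphism from $\R$ to $(0,2\pi)$. For fixed $k$, the first formula determines $P_*$ smoothly from $\mathcal T$.
\end{proof}

For uniqueness of gluing we must also exclude trajectories that linger near the other rest points $(z,0,0)$.

\begin{Lem}\label{proper}
Let $q_j=(E_j,J_j,m_j)$ belong to trajectories that come from and return to $P=\infty$. Suppose that $m_j\to0$, $\mathcal T(q_j)\to2$ and $\Delta(q_j)\to\Delta_0\ne0$. Then $(E_j,J_j)$ converges to the point of $\mathcal O$ at which $(\mathcal T,\Delta)=(2,\Delta_0)$.
\end{Lem}

\begin{proof}
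We may pass to subsequences. Put $\rho_j=|E_j|^{1/2}+|J_j|^{1/3}$. If $\rho_j\to0$, then $Q\to P^3$ and $\mathcal T\to\infty$. So $\rho_j$ is bounded below. Rescale so that $\rho_j=1$. We still have $m_j\to0$, and we may assume that $(E_j,J_j)$ converges.

If the limit lies in $\mathcal O$, the rescaled times have a finite positive limit. Hence so do the original $\rho_j$, and Proposition \ref{scatter} gives the result.

Otherwise the limit is $(1,0)$, and $P_*\to0$. From $Q(P_*)=0$ we get $|J_j|\le2P_*$ for large $j$. Since $P_*\ge|m_j|/2$, we also have
\[
Q(P)=Q(P)-Q(P_*)\ge(E_j+P)(P^2-P_*^2)\qquad(P\ge P_*).
\]
So the rescaled time is $O(|\log P_*|)$. The total variation of $\arg z$ is at most $|J_j|\mathcal T/E_j$, which is $O(P_*|\log P_*|)$. This tends to zero, contradicting $\Delta_0\ne0$.
\end{proof}

\section{Monopoles on the two halves}

\subsection{Boundary values}

We attach $[0,\infty)\times T$ to $V_1$ and $(-\infty,0]\times T$ to $V_2$. Let $x_i\in\M_i$ have limit $a$, and use the notation of Section 2.2 at $a$. Cut the end off at a large integer distance $R$, and call the resulting compact manifold $W_i$. Lemmas \ref{decay} and \ref{neck} show that the boundary value of $x_i$ is
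\[
x_i^0=\Psi_i(c_i^0,u_i^0),
\]
where $(c_i^0,u_i^0)\to0$ as $R\to\infty$.

Since $H^1(W_i,\partial W_i)=0$, Nguyen's results apply \cite[Main Theorem, its Corollary, and \S3.3]{Ng}. In our gauge they say the following.

\begin{Pro}[Nguyen]\label{nguyen}
The boundary values of the $H^2$ monopoles on $W_i$ near $x_i$ form a $U(1)$-invariant Lagrangian Hilbert submanifold $\Lambda_i\subset\X$. Such a monopole is determined up to gauge by its boundary value, and the same holds for the linearized equations. Each tangent space of $\Lambda_i$ is the range of a pseudodifferential projection that differs by a compact operator from $\pi^+$ if $i=1$, and from $\pi^-$ if $i=2$.
\end{Pro}

Note that $\Lambda_i\subset\{m=0\}$. If $x_i$ is reducible, put $\Lambda_i'=\Lambda_i$ and let $p_i$ be the identity of $\X$.

If $x_i$ is irreducible, the spinor of $x_i^0$ is non-zero by unique continuation. Let $\Lambda_i'\subset\Lambda_i$ be a hypersurface through $x_i^0$ transverse to the $U(1)$-orbit. Let $p_i$ be the orthogonal projection onto the kernel of $dm$ at $x_i^0$. It restricts to a chart on $\{m=0\}$ near $x_i^0$.

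In both cases define
\[
F_i(\xi,c,u)=p_i\bigl(\xi-\Psi_i(c,u)\bigr),\qquad \xi\in\Lambda_i' .
\]
This map is Fredholm of index $\frac12\dim\C$. To see this for $i=1$, note that $T\Lambda_1$ forms a Fredholm pair of Lagrangians with the sum of $\HH^-$ and a Lagrangian in $\C$. Such a pair has index zero. The image of $d\Psi_1$ is a graph over $\C\oplus\HH^-$, which raises the index by $\frac12\dim\C$. Passing to $\Lambda_1'$ and applying $p_1$ have opposite effects on the index.

So the index is $1$ if $a\ne\Theta$, and then $F_i^{-1}(0)$ is a neighbourhood of $x_i$ in $\M_i$, up to its stabilizer. If $a=\Theta$ the index is $3$.

\begin{Def}\label{regular}
A pair $(x_1,x_2)\in\M_1\times_\chi\M_2$ with limit $a$ is \emph{regular} if the following holds for all large $R$.
\begin{enumerate}
\item[(i)] If $a\ne\Theta$, both $dF_i$ are onto, and the two curves $c:F_i^{-1}(0)\to\CC$ are transverse at the pair. If both $x_i$ are irreducible, then moreover $a$ is simple and $A_1,A_2\ne0$.
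\item[(ii)] If $a=\Theta$, both $x_i$ are irreducible, $c_i^0\in S_i$, the maps $(F_i,q(c))$ have invertible derivative, and the directions $\theta_i=\theta(c_i^0)$ are distinct.
\end{enumerate}
\end{Def}

\subsection{Transversality}

We take $\mu_i$ in a separable Banach space of smooth coclosed forms supported in $V_i$, containing a dense set of those with compact support in the interior.

\begin{Pro}\label{generic}
For generic perturbations all pairs are regular.
\end{Pro}

\begin{proof}
Let $x_i$ be irreducible, and let $\mu_i$ vary as well as the monopole on $W_i$. We claim that the resulting first order variations of the boundary value are dense in $\ker dm$.

A functional that annihilates them annihilates the Lagrangian $T\Lambda_i$. It is therefore the symplectic pairing with the boundary value, possibly a distribution, of a solution $(b,\phi)$ of the linearized equations. Green's formula shows that $b$ is orthogonal to every variation of $\mu_i$. So $b$ is exact on $V_i$, and after an infinitesimal gauge transformation it vanishes there.

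The linearized equations on $V_i$ now say that $\sigma(\psi,\phi)=0$ and $D_A\phi=0$. Hence $\phi=if\psi$, with $f$ real and $df=0$, on the set $\{\psi\neq0\}$. That set is connected and dense. Thus $(b,\phi)$ is an infinitesimal gauge transformation on $V_i$, and by unique continuation on all of $W_i$; compare \cite[Proposition 2.2 and Lemma 2.3]{CMW}. The functional is then a multiple of $dm$, which proves the claim.

We can now apply the Sard--Smale theorem to $F_i$, with any submersive conditions imposed on $(c,u)$. Countably many charts suffice, since the set of half-infinite solutions, their limits and the vanishing of $A_i$ do not depend on the chart. For generic $\mu_i$ we obtain the following.
\begin{itemize}
\item Away from $\Theta$, the derivative $dF_i$ is onto. The curve $\Gamma_i$ is transverse to any prescribed countable family of curves, and misses any prescribed countable set. At simple limits $A_i\ne0$, because $A_i=0$ has codimension two by Lemma \ref{obstruction}.
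\item At $\Theta$, the condition $c=0$ gives index $-3$, so it never holds, and $c_i^0\in S_i$. The condition $q(c)=0$ gives index $0$, so $(F_i,q)$ has invertible derivative. Prescribing $\theta$ as well gives index $-1$, so the directions miss any prescribed countable set.
\end{itemize}

Changing the flux of $\mu_i$ translates the circles $\ell_i$. So generically they miss $\Theta$ and any prescribed countable set. At a reducible, $dF_i$ is onto exactly when the Dirac operator on the manifold with cylindrical end has no $L^2$ kernel. Along a circle of reducibles these operators form an analytic family of self-adjoint Fredholm operators. A generic compactly supported change of connection makes a given member invertible, since $\sigma(\phi,\phi)\neq0$ for a non-zero kernel element $\phi$. Then only finitely many members have a kernel.

Now choose $\mu_2$ generically, with $\Gamma_2$ transverse to the segments of non-simple points. Then choose $\mu_1$ generically, with the following prescriptions.
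\begin{itemize}
\item $\Gamma_1\cup\ell_1$ is transverse to $\Gamma_2\cup\ell_2$.
\item $\Gamma_1\cup\ell_1$ misses the non-simple points of $\Gamma_2$ and the reducibles of $V_2$ that have a kernel.
\item The directions at $\Theta$ differ from those of $V_2$.
\item There is no kernel at the countably many points where $\ell_1$ meets $\Gamma_2\cup\ell_2$.
\end{itemize}
The last condition can be arranged without moving $\ell_1$, by compactly supported changes of connection. All pairs are then regular.
\end{proof}

\section{Gluing along the torus}

In this section we assume that all pairs are regular.

\subsection{Limits and matching conditions}

The Weitzenb\"ock formula bounds $|\psi|$ and $|F_A|$ on $Y(r)$ independently of $r$, and each $V_i$ has finitely many $\mathrm{Spin}^c$ structures. So a sequence of monopoles on $Y(r_j)$ with $r_j\to\infty$ has a subsequence converging, up to gauge, on compact subsets of both halves \cite[\S4.1]{CMW}. By Lemma \ref{decay} the two limiting monopoles have the same limit $a\in\chi$. Moreover, for large $j$ the part of the neck at distance at least $R$ from its ends stays within $C/R$ of $(a,0)$. The same argument shows that $\M_1\times_\chi\M_2$ is compact.

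\begin{Lem}\label{finite}
The set $\M_1\times_\chi\M_2$ is finite.
\end{Lem}

\begin{proof}
Pairs with limit other than $\Theta$ are isolated by transversality. Let $(x_1,x_2)$ have limit $\Theta$. A monopole near $x_i$ with limit $a'$ is asymptotic to a trajectory of \eqref{center} that converges to $(a',0,0)$. This trajectory has $q=(|a'|^2,0,0)$.

If $a'\ne0$, then $\arg z$ is constant along the trajectory, so $\arg a'$ is close to $\theta_i$. This cannot hold for both $i$. If $a'=0$, then $q=0$, and regularity forces the monopole to be $x_i$. So all pairs are isolated.
\end{proof}

Fix a pair. Choose $R$ so large that all the data lie well inside the region where the cutoff equals $1$ and the conclusions of Section 2 hold. From now on $[0,2r]$ denotes the part of the neck between $W_1$ and $W_2$. This changes $r$ by a constant.

By Proposition \ref{nguyen}, a monopole on $Y(r)$ near the pair is the same as a solution of \eqref{ode} with $x(0)\in\Lambda_1$ and $x(2r)\in\Lambda_2$, modulo $U(1)$. The same holds for the linearized equations. Thus a non-degenerate solution of the matching conditions is a non-degenerate monopole.

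If both $x_i$ are irreducible, we remove the $U(1)$ action by writing
\[
x(0)=\xi_1,\qquad x(2r)=e^{i\omega}\xi_2,\qquad \xi_i\in\Lambda_i',\quad\omega\in\R/2\pi\Z .
\]
Describe $x$ by Lemma \ref{neck}(a), with boundary data $u_1$ and $e^{i\omega}u_2$, and with a trajectory from $c_1$ to $e^{i\omega}c_2$. Since $p_i$ is a chart on $\{m=0\}$, the matching conditions are
\begin{align}
F_1(\xi_1,c_1,u_1)&=p_1\bigl(\Psi_1^r(c_1,u_1,e^{i\omega}u_2)-\Psi_1(c_1,u_1)\bigr),\label{m1}\\
F_2(\xi_2,c_2,u_2)&=p_2\bigl(\Psi_2^r(c_2,e^{-i\omega}u_1,u_2)-\Psi_2(c_2,u_2)\bigr),\label{m2}\\
e^{i\omega}c_2&=\varphi_{2r}c_1,\label{m3}\\
m(x)&=0.\label{m4}
\end{align}
If one of the $x_i$ is reducible, then $\Lambda_i'$ is $U(1)$-invariant and we set $\omega=0$. In that case $p_i$ is the identity, so \eqref{m4} follows from the other equations and we omit it.

The right sides of \eqref{m1} and \eqref{m2} are $O(e^{-\gamma r})$ in $C^1$. Along any sequence of monopoles converging to the pair we have $\xi_i\to x_i^0$, and hence $\Psi_i(c_i,u_i)\to x_i^0$. Since $\Psi_i$ is an embedding, it follows that
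\begin{equation}\label{conv}
(\xi_i,c_i,u_i)\longrightarrow(x_i^0,c_i^0,u_i^0).
\end{equation}

\subsection{Gluing away from $\Theta$}

\begin{Pro}\label{away}
Let $a\ne\Theta$. For large $r$ there is exactly one monopole near the pair if one of the $x_i$ is reducible, and there are exactly two otherwise. They are non-degenerate.
\end{Pro}

\begin{proof}
Equation \eqref{m3} says that $c_1=c_2$. With this substitution, regularity says that $(F_1,F_2)$ has invertible derivative at the pair. If one of the $x_i$ is reducible, the inverse function theorem finishes the proof. If both are, the unique solution is fixed by $U(1)$, so it is reducible.

If both are irreducible, multiply \eqref{m4} by $e^{2\lambda(c_1)r}$. By Lemma \ref{obstruction} the system converges in $C^1$, uniformly in $\omega$, to
\[
F_1=0,\qquad F_2=0,\qquad 2\Re(e^{i\omega}\bar A_1A_2)=0 .
\]
Since $A_1A_2\ne0$, this system has exactly two solutions, and both are non-degenerate. Hence the same is true for large $r$.
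\end{proof}

\subsection{Gluing at $\Theta$}

\begin{Pro}\label{at}
Let $a=\Theta$. For large $r$ there is a non-degenerate monopole on $Y(r)$ that converges to the pair as $r\to\infty$. Every sequence of monopoles converging to the pair eventually consists of these.
\end{Pro}

\begin{proof}
Equation \eqref{m3} forces $q(c_1)=q(c_2)$; call this value $q$. Put $\eta_i=F_i(\xi_i,c_i,u_i)$. By regularity, $(\xi_i,c_i,u_i)$ is a $C^2$ function of $(\eta_i,q)$ near zero. Hence so are the coordinates $t(c_i)$, $\theta(c_i)$ and $\vartheta(c_i)$ of Section 3.

Along a trajectory of \eqref{center} the function $P$ is convex, and $|z|^2=E+P$. So a trajectory with small endpoints never meets the cutoff. Therefore \eqref{m3} is equivalent to
\begin{equation}\label{m5}
\begin{gathered}
\mathcal T(q)=2r+t(c_1)+t(c_2),\qquad \Delta(q)=\theta(c_2)-\theta(c_1),\\
\omega=\Omega(q)+\vartheta(c_1)-\vartheta(c_2).
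\end{gathered}
\end{equation}
Use the last equation to eliminate $\omega$, and rescale:
\[
q'=(E',J',m')=(r^2E,r^3J,r^2m),\qquad \eta_i'=r\eta_i .
\]
Since $m$ is conserved, we have $m(\Psi_1(c_1,u_1))=m(c_1)$. So \eqref{m4} says that $m(c_1)=m(\Psi_1)-m(\Psi_1^r)$. The whole system becomes
\begin{equation}\label{final}
\begin{aligned}
\mathcal T(q')&=2+\bigl(t(c_1)+t(c_2)\bigr)/r,&\qquad
m'&=r^2\bigl(m(\Psi_1)-m(\Psi_1^r)\bigr),\\
\Delta(q')&=\theta(c_2)-\theta(c_1),&
\eta_i'&=r\,p_i(\Psi_i^r-\Psi_i).
\end{aligned}
\end{equation}

Since $\theta_1\neq\theta_2$, Proposition \ref{scatter} gives a unique $(E_0,J_0)\in\mathcal O$ with $(\mathcal T,\Delta)=(2,\theta_2-\theta_1)$. Work in a fixed small neighbourhood of the point
\[
q'=(E_0,J_0,0),\qquad \eta_1'=\eta_2'=0 .
\]
There $(\xi_i,c_i,u_i)$ converges in $C^1$ to the constant $(x_i^0,c_i^0,u_i^0)$, and $\omega$ is bounded in $C^1$. By Lemma \ref{neck}(c), the right sides of \eqref{final} converge in $C^1$ to constants: $2$ and $\theta_2-\theta_1$ in the first column, and zero in the second. The left sides define a local diffeomorphism, by Proposition \ref{scatter}. So for large $r$ there is exactly one solution in this neighbourhood, and it is non-degenerate.

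Now take any sequence of monopoles converging to the pair. By \eqref{conv} it gives solutions of \eqref{m5} and \eqref{final} with $(\eta_i,q)\to0$. Lemma \ref{neck}(c) shows that $m'\to0$ and $\eta_i'\to0$. The other two equations show that $\mathcal T(q')\to2$ and $\Delta(q')\to\theta_2-\theta_1\ne0$. By Lemma \ref{proper}, $q'\to(E_0,J_0,0)$. So the sequence eventually enters the neighbourhood in which the solution is unique.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{profile}}

By Proposition \ref{generic} and Lemma \ref{finite} there are finitely many pairs, and all are regular. Propositions \ref{away} and \ref{at} give the monopoles listed in Theorem \ref{main}. Those coming from different pairs are distinct for large $r$, because they have different limits.

Suppose that there were further monopoles for arbitrarily large $r$. A subsequence would converge to one of the pairs, contradicting the uniqueness statements in those propositions. This proves Theorem \ref{main}.

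For the monopole of Proposition \ref{at}, Lemma \ref{neck}(a) shows that $x(r\tau)-c(r\tau)$ is exponentially small for $\tau$ in a compact subset of $(0,2)$. The rescaled trajectory $rc(r\tau)$ has first integrals $q'\to(E_0,J_0,0)$, and its poles tend to $0$ and $2$. This proves Theorem \ref{profile}. \qed

\section{Floer homology and immersed curves}

\noindent\textbf{Proof of Theorem \ref{floer}.}
We use the complexes of \cite[\S22]{KM}. All monopoles on $Y(r)$ are non-degenerate. So a small tame perturbation makes the data admissible without changing the number $n$ of irreducible critical points.

The group $HM_{\rm red}$ is the image of the map induced by
\[
j:C^o\oplus C^s\longrightarrow C^o\oplus C^u ,
\]
which is the identity on $C^o$ and $-\bar\partial^s_u$ on $C^s$. On a rational homology sphere $\bar\partial^s_u=0$, by parity of the gradings. So $j$ has rank $n$, and $\dim HM_{\rm red}(Y)\le n$.

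The isomorphism between monopole and Heegaard Floer homology \cite{KLT}, together with the exact sequence of the $U$-map, gives
\[
\dim\widehat{HF}(Y)\le|H_1(Y)|+2n .
\]
By the pairing theorem \cite[Theorem 2]{HRW1}, the left side is the dimension of the Lagrangian Floer homology of the curves $\widehat{HF}(V_i)$.

It remains to count $\widehat\Gamma_1\cap\widehat\Gamma_2$. Take the strands of $\widehat\Gamma_2$ close to $\Gamma_2$, and those of $\widehat\Gamma_1$ much closer to $\Gamma_1$. The Dirac operator has a kernel where $\Gamma_i$ ends on $\ell_i$, so by regularity these points miss the curves of the other side. The contributions are as follows.
\begin{itemize}
\item The circles $\ell_1,\ell_2$ meet in $|H_1(Y)|$ points.
\item Each point of $\Gamma_1\cap\ell_2$ or $\ell_1\cap\Gamma_2$ gives two intersections.
\item Each point of $\Gamma_1\cap\Gamma_2$ gives four.
\item Each pair of ends at $\Theta$ gives two. Indeed, the directions differ, so each strand of the thinner end crosses the turn of the wider end once.
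\end{itemize}
By \eqref{count} the total is $|H_1(Y)|+2n$. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{Lspace}.}
Let $V$ be the complement of a knot $K\subset S^3$ with symmetrized Alexander polynomial $\sum a_jt^j$, and put $t_k=\sum_{j\ge1}ja_{k+j}$. Give $V$ any metric as above and a small generic perturbation. We claim that the number of monopoles with limit $\Theta$ is at least the number of $k\ge1$ with $t_k\not\equiv t_{k+1}\pmod 2$.

Fill $V$ along the longitude with a solid torus of non-negative scalar curvature, carrying no perturbation. Such a metric exists for every flat boundary: take the product of $\R$ with a rotationally symmetric disc of non-negative curvature that is cylindrical near its boundary, and divide by a screw motion. By the Weitzenb\"ock formula this piece has no irreducibles and no $L^2$ harmonic spinors. So all pairs are regular for generic perturbations on $V$, and Section 5 applies.

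For a monopole on $V$, let $u$ be the integral of the first Chern form over a Seifert surface with a cylindrical end. This is continuous, by Lemma \ref{decay}. It is close to $0$ at reducibles, and is an odd integer at monopoles with limit $\Theta$ \cite[\S4.4]{CMW}. For $k\geq1$, the level set $u=2k$ corresponds to the monopoles on the $0$-surgery with $c_1=2k$. Their number is congruent to $t_k$ modulo $2$, by the theorem of Meng and Taubes \cite{MT}.

The set $\{2k\le u\le2k+2\}$ is a compact 1-manifold. Near a monopole with limit $\Theta$ it is the half-arc $\{m=J=0,\ E\ge0\}$. Its boundary therefore consists of the two level sets and the monopoles with limit $\Theta$ between them. The number of boundary points is even, which proves the claim.

For the torus knot $T(2,2g+1)$ we have $t_k=\lceil(g-k)/2\rceil$ for $0\le k\le g$. So there are at least $\lfloor g/2\rfloor$ monopoles with limit $\Theta$. Let $V_1,V_2$ be two copies of its complement. Their L-space filling slopes form intervals with non-empty interior, so we can glue them in such a way that the two interiors cover all slopes. The result is an L-space, by the gluing theorem of \cite{HRW1}. By \eqref{count} it has at least $\lfloor g/2\rfloor^2$ irreducible monopoles for large $r$. \qed

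\end{document}
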